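\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\W}{\mathcal W_c}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\E}{\mathrm E}
\newcommand{\one}{\mathbf 1}
\newcommand{\jh}{\hat\jmath}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Minimax Dose Finding with Model-Assisted Designs\\[2pt] and Pending Toxicity Outcomes}

\bigskip
Abstract
\end{center}
Model-assisted phase I designs replace model fitting by a decision table, and their time-to-event versions keep enrolling while toxicity outcomes are pending. The cost of these two conveniences has mainly been judged by simulation. We determine it by comparison with all possible designs. Suppose that an error means missing the target toxicity interval by a Kullback--Leibler margin $c$. With $N$ patients, the minimax probability of a selection error is $\Phi(-\sqrt{2cN})+o(1)$, for any fixed number of doses. The keyboard and BOIN tables, followed by a new selection rule, attain this value for all $c$ at once. So do their time-to-event versions, with arbitrary weights, if $o(\sqrt N)$ outcomes are pending. At fixed $c$, a finite-sample bound gives them an error exponent of at least $c-O(c^2)$, and no design exceeds $c$. These tables are not optimal for the patients in the trial: in the limit they treat exactly $3/2$ times the minimax number at wrong doses. We remove this loss with a design that consults one neighboring dose. When the onset distribution is unknown, it is asymptotically minimax for each patient and for the final selection simultaneously, at any accrual speed after a run-in. This gives an exact formula for the cost of fast accrual.

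\section{Introduction}

A phase I trial has to select a dose whose probability of dose-limiting toxicity (DLT) is near a target, and it should treat its own patients at such a dose. Model-based designs such as the continual reassessment method (CRM) of \citet{crm} refit a dose--toxicity curve after each cohort. Model-assisted designs look up the counts at the current dose in a table. Examples are the cumulative cohort design \citep{ccd}, the Bayesian optimal interval (BOIN) design \citep{boin} and the keyboard design \citep{keyboard}, which coincides with mTPI-2 \citep{mtpi2}. When accrual is fast or toxicity is late, doses must be assigned before earlier outcomes are known. \citet{titecrm} extended the CRM to this situation. \citet{linyuan} did the same for model-assisted designs, obtaining the time-to-event (TITE) keyboard and BOIN designs. Their simulations suggest that little is lost either by using a table or by not waiting. How much is lost, relative to the best design that could be devised?

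Existing theory does not answer this question. The optimality of BOIN concerns a single decision at the current dose. \citet{shen}, \citet{oron}, \citet{spm}, \citet{linyuan} and \citet{zhouji} proved convergence results for particular designs, and \citet{shen} also obtained the limiting variance of the CRM's toxicity estimate. \citet{amr} showed that no design can eventually assign the dose closest to the target almost surely under every curve. \citet{amr2} studied optimal allocation between two given doses. The benchmark of \citet{benchmark} uses each patient's outcomes at all doses, which cannot be observed. In the bandit literature, \citet{garivier} obtained optimal sample sizes under sequential stopping, and \citet{aziz} pointed to a fixed sample size as the harder problem. For a fixed sample size and a single threshold, \citet{cheshire} bounded the error exponent within a factor of 48, using a binary search that skips doses. To our knowledge, no design in routine use has been shown to attain a lower bound on dosing errors that holds for all designs.

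This article gives such bounds, with exact constants, and designs that attain them. There are three conclusions. First, for \emph{selecting} a dose, the keyboard and BOIN tables lose nothing asymptotically, even with pending outcomes, provided the final analysis is changed. Second, for \emph{treating} patients, they lose a factor of exactly $3/2$. Third, a design that adds two scores, one from the current dose and one from a neighbor, is minimax for both purposes. With this design, fast accrual does not reduce the limiting accuracy of selection, and its unavoidable effect on the patients in the trial has a closed form.

Section \ref{sec:method} states the criterion, the lower bounds and the results for each design. Section \ref{sec:ill} gives an illustration, and Section \ref{sec:con} discusses the scope of the results. All proofs are in Section \ref{sec:proofs}.

\section{Methodology}\label{sec:method}

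There are $J\ge2$ doses with DLT probabilities $p_1\le\dots\le p_J$. The target $\phi$ lies in a target interval $(\lambda_e,\lambda_d)$, where $0<\lambda_e<\lambda_d<1$. This interval is the target key of the keyboard design, or the pair of BOIN boundaries. The quantities $J,\phi,\lambda_e,\lambda_d$ are fixed throughout. Constants denoted by $C$ depend only on the interval, and $\Phi$ is the standard normal distribution function.

Patient $i$ receives dose $a_i$ and is followed over a window of length $\tau$. Given a DLT at dose $j$, its onset time has distribution function $G_j$ on $[0,\tau]$. Thus, with independent uniform variables $U_i$, patient $i$ has had a DLT by follow-up time $u$ if and only if $U_i\le p_{a_i}G_{a_i}(u)$. A \emph{design} is any rule, possibly randomized, that chooses $a_i$ from the data available when patient $i$ enters, and selects a dose $\jh$ after all $N$ patients have completed follow-up. It may fit any model and may skip doses.

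\subsection{Wrong doses}

No trial can resolve arbitrarily small differences, so we use an indifference zone, as did \citet{cheung07}. Let
\[
\kl(\lambda,p)=\lambda\log\frac{\lambda}{p}+(1-\lambda)\log\frac{1-\lambda}{1-p}.
\]
Put $\bar\lambda=(\lambda_e+\lambda_d)/2$ and $c_0=\min\{\kl(\lambda_e,\bar\lambda),\kl(\lambda_d,\bar\lambda)\}$. A \emph{margin} is a number $c\in(0,c_0]$. For $\lambda\in\{\lambda_e,\lambda_d\}$, let $\lambda^-<\lambda<\lambda^+$ solve $\kl(\lambda,\lambda^\pm)=c$. Then $\lambda_e^+\le\bar\lambda\le\lambda_d^-$.

\medskip
\noindent{\bf Definition} ({\it Wrong dose}). Dose $j$ is \emph{too high} if $j>1$, $p_j\ge\lambda_d^+$ and $p_{j-1}\ge\lambda_e^+$. It is \emph{too low} if $j<J$, $p_j\le\lambda_e^-$ and $p_{j+1}\le\lambda_d^-$. In either case it is \emph{wrong}, and $\W$ denotes the set of wrong doses. A curve is \emph{$c$-separated} if no $p_j$ lies in $(\lambda_e^-,\lambda_e^+)\cup(\lambda_d^-,\lambda_d^+)$.
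\medskip

If a $c$-separated curve has a dose in the target interval, the wrong doses are exactly those outside the interval. If there is only one such dose and $\phi=\bar\lambda$, it is the maximum tolerated dose in the usual sense of being closest to $\phi$. Then $1-\Pr(\jh\in\W)$ is the usual probability of correct selection. When no dose lies in the interval, the doses that bracket it are not counted as wrong. None of the designs below uses the value of $c$.

\subsection{Lower bounds with pending DLT data}

An \emph{accrual schedule} is a deterministic nondecreasing sequence of entry times. Let $m_i$ be the number of patients whose windows have ended when patient $i$ enters. We treat two settings together.
\begin{itemize}
\item[(1)] \emph{Unknown onset.} The $G_j$ are arbitrary, and worst cases are taken over them too. We put $w(u)=\one\{u\ge\tau\}$.
\item[(2)] \emph{Known onset.} All $G_j$ equal a known function $w$, such as the uniform weight $w(u)=u/\tau$.
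\end{itemize}
When patient $i$ enters, let $w_k$ be the value of $w$ at the follow-up time of patient $k<i$, truncated at $\tau$. The indicator $\tilde x_k=\one\{U_k\le p_{a_k}w_k\}$ is observed in both settings. Define
\[
\iota_\lambda(w)=\frac{w(1-\lambda)}{1-w\lambda},\qquad
I_i^e=\sum_{k<i}\iota_e(w_k),\qquad I_i^d=\sum_{k<i}\iota_d(w_k),
\]
where, here and below, the indices $e$ and $d$ stand for $\lambda_e$ and $\lambda_d$. The number $\iota_\lambda(w)$ is the Fisher information of a partly followed patient relative to a completed one, at DLT probability $\lambda$.

With unknown onset, $I_i^e=I_i^d=m_i$. With known onset, $I_i^e\ge I_i^d\ge m_i$. Since $(1-w\lambda)^2\ge4w(1-w)(1-\lambda)$,
\begin{equation}\label{eq:gap}
\iota_e(w)-\iota_d(w)=\frac{w(1-w)(\lambda_d-\lambda_e)}{(1-w\lambda_e)(1-w\lambda_d)}
\le\frac{\lambda_d-\lambda_e}{4\sqrt{(1-\lambda_e)(1-\lambda_d)}}.
\end{equation}
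For the interval $(0.25,0.35)$, the two effective sample sizes therefore differ by at most $0.036$ for each patient still in the window.

Consider the two $c$-separated curves
\[
p^+=(\lambda_e^+,\lambda_d^+,\lambda_d^+,\dots,\lambda_d^+),\qquad
p^-=(\lambda_e^-,\lambda_d^-,\lambda_d^+,\dots,\lambda_d^+),
\]
with $G_j=w$. The only dose in the target interval is dose 1 under $p^+$, and dose 2 under $p^-$. Let $\overline{\Pr}$ be the average of the two resulting laws.

\begin{thm}\label{thm:lower}
There is a sequence $\epsilon(m)\downarrow0$, depending only on the target interval, such that for every design, schedule and margin:

{\rm(a)} For every patient $i$, and for the selected dose,
\[
\overline{\Pr}(a_i\in\W)\ge\Phi\bigl(-\sqrt{2cI_i^e}\bigr)-\epsilon(m_i),\qquad
\overline{\Pr}(\jh\in\W)\ge\Phi\bigl(-\sqrt{2cN}\bigr)-\epsilon(N).
\]

{\rm(b)} $\overline{\Pr}(\jh\in\W)\ge\frac18\exp(-cN-C\sqrt{cN})$.

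\noindent The bounds for $\jh$ also hold if entry times depend on the data.
\end{thm}

This is a two-point testing bound. Part (b) uses the change of measure of \citet{chernoff}; see \citet{hayashi} for adaptive sampling. The proof of (a) pads the experiment with extra observations, as in \citet{armstrong}. The main work is to show that the bound is attained over \emph{all} monotone curves, by designs that are not told which two doses matter.

\subsection{Keyboard, BOIN and their time-to-event versions}

Suppose that $n_j$ patients have been assigned to dose $j$ and that $y_j$ of them have, or will have, a DLT. Put
\[
S_j^e=y_j-\lambda_en_j,\qquad S_j^d=y_j-\lambda_dn_j .
\]
These sums need not be observable when a decision is made.

\medskip
\noindent{\bf Definition} ({\it Interval design}). An \emph{interval design with tolerance $b$} treats cohorts of a fixed size $s\le b$, starts at any dose, and moves at most one level at a time. Every decision at a current dose $j$ satisfies the following.
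\begin{itemize}
\item[(i)] It escalates only if $S_j^e\le b$, and it does escalate if $S_j^e<-b$ and $j<J$.
\item[(ii)] It de-escalates only if $S_j^d\ge-b$, and it does de-escalate if $S_j^d>b$ and $j>1$.
\end{itemize}
Accrual may be suspended depending on the data. All $N$ patients are treated, and no dose is permanently eliminated.
\medskip

BOIN and the cumulative cohort design compare $y_j/n_j$ with the two boundaries, so they have tolerance $s$. The keyboard design lays out keys of width $\lambda_d-\lambda_e$ and moves toward the key with the largest ${\rm Beta}(y_j+1,n_j-y_j+1)$ probability. We assume that there is a key on each side of the target key. The TITE versions of \citet{linyuan} apply the same rules after counting each pending patient as a fraction of a patient without DLT.

\begin{prop}\label{prop:key}
Suppose that at most $D\ge0$ outcomes are pending at any decision. The TITE-keyboard and TITE-BOIN escalation rules are interval designs with tolerance $s+D+C$. This holds for all onset distributions and all weights in $[0,1]$, including misspecified and estimated weights.
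\end{prop}

We leave the escalation table unchanged, but replace the customary selection by isotonic regression. Let $\sigma_\lambda^2=\lambda(1-\lambda)$. From the complete data, compute
\begin{equation}\label{eq:Z}
Z_j=\frac{y_j-\lambda_en_j}{\sigma_e}+\frac{y_{j+1}-\lambda_dn_{j+1}}{\sigma_d}.
\end{equation}
A positive value favors dose $j$ over dose $j+1$.

\medskip
\noindent{\bf Selection rule.} Let $f$ be the dose of the last cohort. Select $f+1$ if it has been tried, $y_f/n_f<\phi$ and $Z_f<0$. Select $f-1$ if it has been tried, $y_f/n_f>\phi$ and $Z_{f-1}>0$. Otherwise select $f$.
\medskip

To state the error exponent, let $K_\lambda$ be the cumulant generating function of $(x-\lambda)/\sigma_\lambda$ for $x\sim{\rm Bernoulli}(\lambda)$. Put $t_\lambda^\pm=\sigma_\lambda(\logit\lambda^\pm-\logit\lambda)$, so that $K_\lambda(t_\lambda^\pm)=c$, and define
\[
\gamma=c-\max\{K_e(t_e^+-t_d^+),\,K_d(t_d^--t_e^-)\}.
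\]
Because $t_\lambda^\pm=\pm\sqrt{2c}+O(c)$, we have $c-Cc^2\le\gamma\le c$.

\begin{thm}\label{thm:select}
Consider interval designs with tolerance $b$, followed by the selection rule above.

{\rm(a)} If $N\to\infty$ and $b=o(\sqrt N)$, then, uniformly in the margin $c$,
\[
\sup_p\Pr(\jh\in\W)=\Phi\bigl(-\sqrt{2cN}\bigr)+o(1),
\]
where the supremum is over all monotone curves. These designs are therefore asymptotically minimax among all designs.

{\rm(b)} For every $N$, $b$, $c$ and every $c$-separated curve,
\[
\Pr(\jh\in\W)\le6(1+cN)^{2J}\exp\bigl(-\gamma N+CJb\sqrt c\bigr).
\]
\end{thm}

The limit in (a) does not depend on $J$. In particular, the TITE-keyboard table with $o(\sqrt N)$ pending outcomes is asymptotically as accurate in the worst case as any model-based design that waits for every outcome. Part (a) fails for the class of interval designs with $b/\sqrt N\to\infty$. Indeed, if $cN$ is bounded, a design that escalates only when $S_j^e<-b$ then stays at a starting dose 1 under $p^-$ with probability tending to one.

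Part (b) covers fixed curves, and its exponent is unaffected by $o(N)$ pending outcomes. For the interval $(0.25,0.35)$, take $c=c_0\approx0.0058$. The $c$-separated curves include all those with one dose at $0.30$, lower doses at most $0.205$ and higher doses at least $0.403$. Here $\gamma/c\approx0.9999$, while Theorem \ref{thm:lower}(b) shows that no design has a worst-case exponent above $c$.

The conclusion for the patients in the trial is different. Let
\[
V=\sup_p\E\,\#\{i\le N:a_i\in\W\}
\]
be the worst-case expected number treated at wrong doses.

\begin{thm}\label{thm:alloc}
Let $c=h^2/(2N)$. Every sequence of designs satisfies
\[
\liminf_{h\to\infty}\liminf_{N\to\infty}4cV\ge1 .
\]
Every sequence of interval designs with $b=o(\sqrt N)$ satisfies
\[
\lim_{h\to\infty}\limsup_{N\to\infty}\Bigl|4cV-\frac32\Bigr|=0 .
\]
\end{thm}

The loss arises when one dose looks low and the next looks high. An interval design then alternates between them, whichever has the stronger evidence. The next design attains the constant 1.

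\subsection{TITE-score design}

For $\lambda\in\{\lambda_e,\lambda_d\}$, give a patient with current data $(\tilde x,w)$ the score
\[
z_\lambda(\tilde x,w)=(\tilde x-w\lambda)\Bigl\{\frac{1-\lambda_d}{\lambda(1-w\lambda)(1-w\lambda_d)}\Bigr\}^{1/2}.
\]
At DLT probability $\lambda$ it has mean zero and variance $\iota_d(w)$. The variance is the same for both boundaries, and the scores can be tabulated before the trial. At each entry time put
\[
Z_j=\sum_{k:\,a_k=j}z_e(\tilde x_k,w_k)+\sum_{k:\,a_k=j+1}z_d(\tilde x_k,w_k).
\]
With complete data this is (\ref{eq:Z}).

Fix an integer $m_0\ge1$. When a patient enters, let $j$ be the dose of the previous patient. Let $m$ be the number of patients at dose $j$ whose windows have ended, and let $\hat p$ be their DLT rate. If $m<m_0$, any rule may be used, for example the TITE-keyboard table. Otherwise:
\begin{itemize}
\item[(1)] escalate if $j<J$, $\hat p<\min(\phi,\lambda_e+m^{-1/3})$ and $Z_j<0$;
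\item[(2)] de-escalate if $j>1$, $\hat p>\max(\phi,\lambda_d-m^{-1/3})$ and $Z_{j-1}>0$;
\item[(3)] in all other cases, stay.
\end{itemize}
The selected dose is the one that this rule would assign after all follow-up has ended. The terms $m^{-1/3}$ are used in the proof. For the interval $\phi\pm0.05$ they have no effect until $m>8000$.

The rule is related to the myopic strategy of \citet{feldman}. It is also related to the likelihood CRM with the skeleton of \citet{leecheung}. When only doses $j$ and $j+1$ have data, that method chooses between them by the sign of a weighted sum of $S_j^e$ and $S_{j+1}^d$. Other ways of borrowing from neighboring doses were proposed by \citet{spm}, \citet{cfo} and \citet{cbboin}.

\begin{thm}\label{thm:score}
Fix a nondecreasing sequence $\psi(k)\le k-1$ that tends to infinity, however slowly. There is a sequence $\epsilon_i\to0$, depending only on $\psi,J,m_0,\phi$ and the target interval, with the following property. For every schedule with $m_k\ge\psi(k)$ for all $k$, every monotone curve and every margin, the TITE-score design satisfies
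\[
\Pr(a_i\in\W)\le\Phi\bigl(-\sqrt{2cI_i^d}\bigr)+\epsilon_i\quad\text{for all } i,\qquad
\Pr(\jh\in\W)\le\Phi\bigl(-\sqrt{2cN}\bigr)+\epsilon_{N+1}.
\]
\end{thm}

With unknown onset, these bounds match Theorem \ref{thm:lower}(a). A single design is thus asymptotically minimax for each patient and for the final selection. Under this criterion, treating the current patient well does not conflict with learning. With known onset, the bound for selection is again exact, and the bounds for patient $i$ match up to the difference (\ref{eq:gap}).

The condition on the schedule requires only a run-in. It holds, for example, if an initial group of patients is followed to completion one at a time and the size of this group tends to infinity with $N$. Accrual after the run-in is unrestricted.

\begin{cor}\label{cor:speed}
Suppose that onset is unknown, $N\to\infty$ and $2cN\to h^2<\infty$. Let the schedules satisfy the condition of Theorem \ref{thm:score}, with about $\rho N$ patients entering per window after the run-in. Precisely, suppose that $m_{\lceil uN\rceil}/N\to\max(u-\rho,0)$ for $0<u\le1$, where $0\le\rho\le1$. Then
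\begin{equation}\label{eq:speed}
\inf_{\rm designs}\frac VN\longrightarrow\frac\rho2+\int_0^{1-\rho}\Phi(-h\sqrt u)\,{\rm d}u .
\end{equation}
The TITE-score design attains this limit. Its worst-case selection error tends to the minimax value $\Phi(-h)$ for every $\rho$.
\end{cor}

\section{Trial illustration}\label{sec:ill}

Take $\phi=0.3$ and the interval $(0.25,0.35)$. Suppose that the current dose is level 2, with 2 DLTs among 12 completed patients, and that level 3 has 6 DLTs among 12. The keyboard table escalates, because it sees only level 2. In contrast,
\[
Z_2=\frac{2-3}{0.433}+\frac{6-4.2}{0.477}\approx1.46>0,
\]
so the TITE-score design stays. Each further patient who completes level 2 without DLT lowers $Z_2$ by $0.58$, and three such patients would lead to escalation. Under known uniform onset, a patient at level 2 who is halfway through the window without DLT lowers $Z_2$ by $0.24$.

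To illustrate Corollary \ref{cor:speed}, take $h=2$. The limiting selection error is $2.3\%$ at every accrual speed. The minimax proportion of patients treated at wrong doses is $11.5\%$ for $\rho=0$, $19.4\%$ for $\rho=1/6$ and $34.3\%$ for $\rho=1/2$. For large $h$ and $\rho<1$, each additional patient allowed to be pending costs about one half of a wrongly dosed patient. These figures are values of the limit formulas.

\section{Concluding remarks}\label{sec:con}

We have compared model-assisted designs with all possible designs. Their escalation tables collect enough information for minimax dose selection, with or without a moderate number of pending outcomes. Ignoring the neighboring dose costs a factor $3/2$ in allocation, which can be recovered without a dose--toxicity model. The remaining cost (\ref{eq:speed}) of fast accrual cannot be reduced by any design.

The results have limits. The exact constants are asymptotic, with $J$ and the target interval fixed, and we have not measured their accuracy at $N\approx30$. Theorem \ref{thm:select}(b) holds for every $N$, but its prefactor is large, and a gap of order $c^2$ remains between $\gamma$ and $c$. The criterion does not distinguish between two doses inside the interval, or between two that bracket it. Theorem \ref{thm:select} is not claimed for isotonic selection. Finally, we omitted the safety rule that permanently eliminates a dose. If three DLTs in the first three patients remove a dose forever, the error probability cannot tend to zero, whatever the rest of the design does.

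\section{Supplementary Materials}\label{sec:proofs}

\subsection{Preliminaries}

Attach to each dose $j$ an independent sequence of independent uniform variables $U_{j,1},U_{j,2},\dots$, and give $U_{j,m}$ to the $m$th patient treated there. This does not change the law of the trial, and $U_i$ remains independent of the past. Write
\[
S_j^\lambda(m)=\sum_{k\le m}\bigl(\one\{U_{j,k}\le p_j\}-\lambda\bigr),
\]
so that $S_j^\lambda=S_j^\lambda(n_j)$. These walks are nondecreasing in $p_j$. Reversing the dose order and exchanging DLT with non-DLT preserves the class of interval designs and the selection rule, and exchanges too high with too low. We call this \emph{reflection}. Put $\sigma=\min(\sigma_e,\sigma_d)$, $\bar t=\max|t_\lambda^\pm|$ and $\eta=\bar t/\sigma$. Then $c\le\eta\le C\sqrt c$ and $\lambda^\pm-\lambda=\pm\sigma_\lambda\sqrt{2c}+O(c)$.

We use the martingale central limit theorem in the following form \citep[Corollary 3.1]{hall}. If the differences in a martingale array are bounded by constants tending to zero, and their conditional variances sum to $v+o_P(1)$ for a constant $v$, then the row sums converge in law to $N(0,v)$.

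Decreasing $c$ enlarges $\W$. To prove a uniform upper bound $\Phi(-\sqrt{2cI})+o(1)$ as $I\to\infty$, it therefore suffices to prove the limiting bound $\Phi(-h)$ along sequences of trials with $2cI\to h^2<\infty$. We pass to subsequences freely.

Along such a sequence we shall choose integers $0\le L<R\le J+1$ such that $\limsup p_j\le\lambda_e$ for $j\le L$, $\liminf p_j\ge\lambda_d$ for $j\ge R$, and eventually $\lambda_e<p_j<\lambda_d$ for $L<j<R$. The \emph{core} is $\{L+1,\dots,R-1\}$ if $R>L+1$, and $\{L,R\}\cap\{1,\dots,J\}$ otherwise. The \emph{pair case} is $R=L+1$ with $1\le L<J$. By the definition of a wrong dose, eventually the following holds.
\begin{quote}
$(*)$ The core contains a wrong dose only in the pair case. If it does, either $R$ is too high or $L$ is too low, and the other dose is not wrong.
\end{quote}

\begin{lem}\label{lem:clt}
Let $Z_r$ be computed with deterministic weights $w_k$, where $I=\sum_k\iota_d(w_k)\to\infty$ and $2cI\to h^2<\infty$. Suppose that $o_P(I)$ patients are treated outside $\{r,r+1\}$, and let $\beta=o(\sqrt I)$. If dose $r+1$ is too high, then $\limsup\Pr(Z_r\le\beta)\le\Phi(-h)$. If dose $r$ is too low, the same bound holds for $\Pr(Z_r\ge-\beta)$.
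\end{lem}

\begin{proof}
In the first case, keep the assignments and replace $\tilde x_k$ by $\one\{U_k\le\lambda^+w_k\}$, with $\lambda=\lambda_e$ at dose $r$ and $\lambda=\lambda_d$ at dose $r+1$. This can only decrease $Z_r$. The new scores are uniformly bounded. Given $a_k\in\{r,r+1\}$ and the complete data of earlier patients, the $k$th score has variance $\{1+o(1)\}\iota_d(w_k)$ and mean
\[
\frac{\lambda^+-\lambda}{\sigma_\lambda}\sqrt{\iota_\lambda(w_k)\iota_d(w_k)}\ \ge\ \{1+o(1)\}\sqrt{2c}\,\iota_d(w_k),
\]
uniformly in $k$. The conditional variances thus sum to $\{1+o_P(1)\}I$, and the conditional means to at least $\{h+o_P(1)\}\sqrt I$. Apply the central limit theorem. In the second case use $\lambda^-$ and reverse the inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Every dose other than 1 is wrong under $p^+$, and dose 1 is wrong under $p^-$. A choice of dose is therefore a test between the two curves.

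(a) If the first bound failed, it would fail by a fixed amount along a sequence with $m_i\to\infty$ and $2cI_i^e\to h^2<\infty$. The factors of the likelihood that come from the design and from the onset times are the same under both curves. The likelihood ratio of $p^-$ to $p^+$ at the entry of patient $i$ is thus $\prod_{k<i}(1+\Delta_k)$, where $1+\Delta_k$ is the Bernoulli likelihood ratio of $\tilde x_k$. Under $p^+$, the $\Delta_k$ are martingale differences of size $O(\sqrt c)$. When $a_k=j$, the conditional variance is
\[
\frac{w_k(p_j^+-p_j^-)^2}{p_j^+(1-w_kp_j^+)}\le\{1+o(1)\}\,8c\,\iota_e(w_k).
\]
These variances sum to at most $4h^2+o(1)$.

Fix $h_1>h$. Append independent complete observations at dose 1 until the sum first exceeds $4h_1^2$. The log likelihood ratio $\Lambda$ of the enlarged experiment is $\sum\Delta_k-\frac12\sum\Delta_k^2+o_P(1)$, and it converges in law to $N(-2h_1^2,4h_1^2)$. The two error probabilities of any test sum to at least $\E_{p^+}\min(1,e^\Lambda)$, which tends to $2\Phi(-h_1)$. Letting $h_1\downarrow h$ gives a contradiction. For $\jh$, use $N$ observations with all weights equal to one.

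(b) Let $Q$ be the law under $(\lambda_e,\lambda_d,\lambda_d^+,\dots,\lambda_d^+)$. The likelihood ratio of $\lambda^\pm$ to $\lambda$ for one outcome $x$ is $\exp\{t_\lambda^\pm(x-\lambda)/\sigma_\lambda-c\}$. Hence the log likelihood ratio of $p^\pm$ to $Q$ is at least $M_\pm-cN$, where $M_\pm$ has mean zero and variance at most $\bar t^{\,2}N$ under $Q$. By Chebyshev's inequality, $Q(M_\pm<-2\bar t\sqrt N)\le1/4$. One of the events $\{\jh\ne1\}$ and $\{\jh=1\}$ has $Q$-probability at least $1/2$. Under the curve for which that event is an error, its probability is at least $\frac14\exp(-cN-2\bar t\sqrt N)$. \qed

\subsection{Proof of Proposition \ref{prop:key}}

Let $(\tilde n,\tilde y)$ be the effective data at the current dose, and put $\tilde S^\lambda=\tilde y-\lambda\tilde n$. A pending patient with weight $w$ and eventual outcome $x$ contributes $-\lambda w$ to $\tilde S^\lambda$ and $x-\lambda$ to $S_j^\lambda$. Hence $|\tilde S^\lambda-S_j^\lambda|\le D$. This proves the claim for BOIN.

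For the keyboard design, fix a boundary $\lambda$ and let $\kappa=\lambda_d-\lambda_e$. The posterior density is proportional to
\[
f(p)=\exp\{-\tilde n\kl(\lambda,p)+\tilde S^\lambda\logit p\}.
\]
By Taylor's theorem and Pinsker's inequality, for a large constant $C$,
\[
\kl(\lambda,\lambda+v)\le\frac{v^2(1+Cv)}{2\sigma_\lambda^2}\quad(0\le v\le1/C),\qquad
\kl(\lambda,\lambda-t)\ge\frac{t^2}{2\sigma_\lambda^2(1+Ct)}\quad(0<t<\lambda).
\]
With $v(t)=t/(1+Ct)$ these give $\kl(\lambda,\lambda+v(t))\le\kl(\lambda,\lambda-t)$. The derivative of the logit is at least 4. So, if $\tilde S^\lambda\ge C/2$,
\[
f(\lambda+v(t))\,v'(t)\ge f(\lambda-t)\,e^{2Ct}(1+Ct)^{-2}>f(\lambda-t).
\]
Integrating over $0<t<\kappa$ shows that the key just above $\lambda$ has more mass than the key just below it. By reflection, the opposite holds if $\tilde S^\lambda\le-C/2$. Since $f$ is log-concave, so is the sequence of key masses. The strongest key therefore lies above $\lambda$ in the first case and below $\lambda$ in the second. This gives (i) and (ii). \qed

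\subsection{Proof of Theorem \ref{thm:select}(a)}

In this and the next two subsections, $n_j$, $S_j^\lambda$ and $Z_j$ refer to the end of the trial. We repeatedly use \emph{crossing balance}: the number of escalations from $j$ and the number of de-escalations from $j+1$ differ by at most one.

\begin{lem}\label{lem:path}
If $\jh>r\ge1$, then $S_j^e\le b$ for all $j<r$, and $Z_r\le2b/\sigma$.
\end{lem}

\begin{proof}
The last dose $f$ is at least $r$. Every dose $j<f$ is untried or was last left by an escalation, so $S_j^e\le b$. If $f=r$, the selection rule gives $Z_r<0$. If $f\ge r+2$, then $S_r^e\le b$ and $S_{r+1}^d\le S_{r+1}^e\le b$.

If $f=r+1$, then $S_r^e\le b$, and dose $r$ was not selected. One possible reason is $Z_r\le0$. A second is $y_f/n_f\le\phi$, which gives $S_f^d\le0$. The only other is that $r$ is untried. In that case $S_r^e=0$, and no earlier decision at $f$ was a de-escalation, so $S_f^d\le b+s\le2b$.
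\end{proof}

Let $N\to\infty$ with $b=o(\sqrt N)$. Pass to a subsequence along which every $\sqrt N(p_j-\lambda)$ converges in $[-\infty,\infty]$. Let the doses $j\le L$ be those with $\lim\sqrt N(p_j-\lambda_e)<\infty$. Let the doses $j\ge R$ be those with $\lim\sqrt N(p_j-\lambda_d)>-\infty$. By Kolmogorov's inequality,
\begin{equation}\label{eq:kolm}
\max_{m\le N}\bigl|S_j^\lambda(m)-m(p_j-\lambda)\bigr|=O_P(\sqrt N).
\end{equation}
Consequently,
\begin{equation}\label{eq:last}
\max\{0\le m\le N:S_j^e(m)\le b\}=o_P(N)\qquad\text{for }j>L .
\end{equation}

\begin{lem}\label{lem:loc}
Only $o_P(N)$ patients are treated outside the core. In the pair case, $n_L/N$ and $n_R/N$ are both bounded away from zero in probability.
\end{lem}

\begin{proof}
By (\ref{eq:last}), there are $o_P(N)$ escalations from doses $j>L$. By reflection, there are $o_P(N)$ de-escalations from doses $j<R$.

Let $j\le L$ and $j<J$. The walk $S_j^e$ is dominated by a walk with drift $O(N^{-1/2})$ that converges, after rescaling, to a Brownian motion with finite drift. This limit almost surely spends positive time below zero in every interval $[0,\epsilon]$. Each cohort ending at a count $m<n_j$ with $S_j^e(m)<-b$ forces an escalation. Hence for every $\epsilon>0$ there is $\delta>0$ such that
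\begin{equation}\label{eq:force}
\limsup\Pr(n_j>\epsilon N,\ \text{fewer than $\delta N$ escalations from } j)\le\epsilon .
\end{equation}
If $j+1<R$, crossing balance shows that there are only $o_P(N)$ such escalations, so $n_j=o_P(N)$. This covers all doses below the core, and reflection covers those above it.

In the pair case, one of $n_L,n_R$ exceeds $N/3$ with probability tending to one. By (\ref{eq:force}) and its reflection, the other then exceeds $\delta N$, outside an event whose limiting probability can be made arbitrarily small.
\end{proof}

Now suppose also that $2cN\to h^2<\infty$. Let $r$ be the highest dose of the core. If $r<J$, then $r>L$ and $r+1\ge R$. On the event $\{\jh>r\}$, Lemma \ref{lem:path} and (\ref{eq:last}) show that $n_j=o_P(N)$ for $L<j<r$. By Lemma \ref{lem:loc}, $n_r/N$ is therefore bounded away from zero in probability on this event. Then (\ref{eq:kolm}) gives $S_r^e/\sqrt N\to\infty$ there, while $S_{r+1}^d\ge-O_P(\sqrt N)$. But Lemma \ref{lem:path} requires $Z_r\le2b/\sigma$. Thus $\Pr(\jh>r)\to0$. By reflection, $\jh$ lies in the core with probability tending to one.

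By $(*)$ and reflection, it remains to treat the pair case with $R$ too high. There $\jh=R$ implies $Z_L\le2b/\sigma$. By Lemmas \ref{lem:clt} and \ref{lem:loc}, with all weights equal to one, the limiting probability is at most $\Phi(-h)$. Theorem \ref{thm:lower}(a) gives the reverse inequality. \qed

\subsection{Proof of Theorem \ref{thm:select}(b)}

The idea is that, on the way to an error, each patient contributes a factor of about $e^{-\gamma}$ to its probability, wherever that patient is treated. For the doses near the target this comes from a change of measure. For the other doses it comes from the following last-passage times. Put
\[
T_j^\lambda=\sup\{m\ge0:\operatorname{sign}(p_j-\lambda)\,S_j^\lambda(m)\le b\}.
\]

\begin{lem}\label{lem:tail}
For independent Bernoulli$(p)$ outcomes, let $T^\lambda=\sup\{m\ge0:S^\lambda(m)\le b\}$. Let $0<\alpha<c$ and $F=e^{\eta b}c/(c-\alpha)$. If $p\ge\lambda^+$, then $\E e^{\alpha T^\lambda}\le F$. If $p\ge\lambda_d^+$, then $\E e^{\alpha(T^d+T^e)}\le F^2$. The reflected statements also hold.
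\end{lem}

\begin{proof}
For $p\ge\lambda^+$, the process $\exp\{cm-t_\lambda^+S^\lambda(m)/\sigma_\lambda\}$ is a supermartingale. The maximal inequality gives $\Pr(T^\lambda\ge u)\le e^{\eta b-cu}$ for $u\ge0$.

For the joint bound we may take $p=\lambda_d^+$, by monotonicity. Let $\zeta$ be the first $m\ge v$ with $S^e(m)\le b$. Let $\zeta'$ be the first $m\ge\max(u,\zeta)$ with $S^d(m)\le b$. Since $T^d\ge T^e$, both are finite on $\{T^d\ge u,T^e\ge v\}$. Change the mean to $\lambda_d$ up to time $\zeta'$, and then apply the first bound, using $\lambda_d\ge\lambda_e^+$. This gives
\[
\Pr(T^d\ge u,\,T^e\ge v)\le e^{\eta b-cu}\,{\Pr}_{\lambda_d}(\zeta<\infty)\le e^{2\eta b-c(u+v)}.
\]
Both moment bounds follow from $e^{\alpha T}=1+\int_0^\infty\alpha e^{\alpha u}\one\{T\ge u\}\,{\rm d}u$.
\end{proof}

The theorem is trivial if $\gamma\le1/N$, so assume $\gamma>1/N$. By reflection it suffices to bound the probability of selecting a dose that is too high, and to double the bound. Let $r+1$ be the lowest dose that is too high. Let $l\le r$ be the lowest dose with $p_l\ge\lambda_e^+$. By separation, $p_j\le\lambda_e^-$ for $j<l$, and there are two cases:
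\[
\text{(A) }\ p_l\le\lambda_d^-;\qquad\text{(B) }\ p_l\ge\lambda_d^+\text{ and }l=r .
\]

\emph{Counting the patients.} Let $j>r+1$. A cohort at $j$ that ends at a count above $T_j^d$ is followed by a de-escalation, unless it is the last cohort of the trial. There are at most $T_{j-1}^e/s$ escalations from $j-1$. Crossing balance gives
\[
n_j\le T_j^d+T_{j-1}^e+2s\qquad(j>r+1).
\]
Likewise $n_j\le T_j^e+T_{j+1}^d+2s$ for $j<l$, except that in case (B) with $j=l-1$ the term $T_l^d$ is replaced by $n_l$. Summing, we obtain
\begin{equation}\label{eq:count}
N\le n^*+T+2Js,
\end{equation}
where
\[
n^*=\sum_{j=l}^{r+1}n_j+n_l\one_{\rm(B)},\qquad
T=\sum_{j\notin[l,r+1]}(T_j^e+T_j^d)+T_{r+1}^e+T_l^d\one_{\rm(A)} .
\]

\emph{Changing the measure.} Let $\theta=t_d^+$. For an outcome $x$, put $z=(x-\lambda_e)/\sigma_e$ at doses $l,\dots,r$, and $z=(x-\lambda_d)/\sigma_d$ at dose $r+1$. Let $g_j=-\log\E_{p_j}e^{-\theta z}$. Define $Q$ by giving each $U_{j,m}$ with $l\le j\le r+1$ the density $e^{-\theta z+g_j}$, and leaving everything else unchanged. Under $Q$, the DLT probability is at most $p_l$ at dose $l$ and at least $\lambda_d$ at dose $r+1$.

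We have $g_{r+1}\ge c\ge\gamma$. For doses $l,\dots,r$, consider $g(p)=-\log\E_pe^{-\theta(x-\lambda_e)/\sigma_e}$. This function is increasing and convex. It satisfies $g(\lambda_e)\le0$ and
\[
g(\lambda_e^+)=c-K_e(t_e^+-\theta)\ge\gamma .
\]
Hence $g(p)\ge\gamma(p-\lambda_e)/(\lambda_e^+-\lambda_e)$ for $p\ge\lambda_e^+$. It follows that $g_j\ge\gamma$ for $l\le j\le r$. In case (B) it also follows that $g_l\ge2\gamma$, because $\lambda_e^+\le\bar\lambda$. Thus $\sum_{j=l}^{r+1}g_jn_j\ge\gamma n^*$.

Put $\alpha=\gamma-1/N$. On $\{\jh>r\}$, Lemma \ref{lem:path} and (\ref{eq:count}) bound the likelihood ratio of the trial history with respect to $Q$:
\[
\exp\Bigl\{\theta\Bigl(\sum_{j=l}^{r-1}\frac{S_j^e}{\sigma_e}+Z_r\Bigr)-\sum_{j=l}^{r+1}g_jn_j\Bigr\}
\le\exp\{J\eta b-\alpha(N-T-2Js)\}.
\]
The contributions of different doses to $T$ are independent under $Q$, and Lemma \ref{lem:tail} applies to each. Since $c-\alpha\ge1/N$, we get $\E_Qe^{\alpha T}\le(cNe^{\eta b})^{2J}$. Also $\alpha s\le\eta b$. Therefore
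\[
\Pr(\jh>r)\le e\,(cN)^{2J}\exp(5J\eta b-\gamma N).
\]
As $2e<6$ and $\eta\le C\sqrt c$, the result follows. \qed

\subsection{Proof of Theorem \ref{thm:alloc}}

The dose of patient $i$ is based on at most $i-1$ complete outcomes. Theorem \ref{thm:lower}(a) therefore gives, for any design,
\[
\liminf_{N\to\infty}4cV\ge2\int_0^{h^2}\Phi(-\sqrt t)\,{\rm d}t .
\]
The first claim follows because $\int_0^\infty\Phi(-\sqrt t)\,{\rm d}t=1/2$.

\emph{The limit for interval designs.} Fix $h>0$ and take any sequence of curves. By Lemma \ref{lem:loc}, $(*)$ and reflection, we need only consider the pair case with $R$ too high, and only the $n_R$ patients at that dose. The curve $p^+$ is of this kind. With $m$ ranging over positive multiples of $s$, crossing balance gives
\begin{align}
\#\{m<n_R:S_R^d(m)>b\}&\le1+\#\{m\le n_L:S_L^e(m)\le b\},\label{eq:b1}\\
\#\{m<n_L:S_L^e(m)<-b\}&\le1+\#\{m\le n_R:S_R^d(m)\ge-b\}.\label{eq:b2}
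\end{align}
Inequality (\ref{eq:b1}) remains true, with the same $n_L$ and $n_R$, if the two walks are lowered to those with DLT probabilities $\lambda_e^+$ and $\lambda_d^+$. Under $p^+$ this changes nothing.

Rescale the lowered walks as $\sqrt{2c}\,S^\lambda(\lfloor t/2c\rfloor)/\sigma_\lambda$. They converge to independent Brownian motions $B_1,B_2$ with unit drift. Along a subsequence, $2cn_R$ converges jointly with them to some $\xi\in[0,h^2]$, and $2cn_L$ converges to $h^2-\xi$. Let $O_k^+(t)$ and $O_k^-(t)$ be the times that $B_k$ spends above and below zero up to time $t$. Brownian motion spends no time at zero, and $b\sqrt c\to0$. Hence (\ref{eq:b1}) gives
\[
O_2^+(\xi)\le O_1^-(h^2-\xi),
\]
and under $p^+$ inequality (\ref{eq:b2}) makes this an equality.

Let $A=O_1^-(\infty)$, so that $\E A=\int_0^\infty\Phi(-\sqrt t)\,{\rm d}t=1/2$. Let $\ell_k$ be the last zero of $B_k$. We use two classical facts. Given $\ell_k$, the path of $B_k$ on $[0,\ell_k]$ is a Brownian bridge. The fraction of time that a bridge spends above zero is uniform. Thus $A$ and $O_2^+(\ell_2)$ are independent and have the same continuous law.

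Put $X=\inf\{t:O_2^+(t)>A\}$. Then $\xi\le X$ for every sequence of curves. Under $p^+$, on the event $\{\ell_1+X<h^2\}$, we have $O_2^+(\xi)=A$. Almost surely $A$ is not one of the countably many levels at which $O_2^+$ is flat, so $\xi=X$ on this event. By bounded convergence,
\[
2\E\bigl[X\one\{\ell_1+X<h^2\}\bigr]\le\liminf_{N\to\infty}4cV\le\limsup_{N\to\infty}4cV\le2\E X .
\]

\emph{Computing $\E X$.} Up to time $X$, the process $B_2$ spends time $A$ above zero, with mean $1/2$. Its total time below zero also has mean $1/2$. It returns to zero after $X$ with probability $\Pr\{O_2^+(\ell_2)>A\}=1/2$. Given $A$, the time $X$ is a stopping time. By the strong Markov property at the return, the expected time below zero after $X$ is $\frac12\cdot\frac12=\frac14$. The expected time below zero before $X$ is thus also $\frac14$, and $\E X=\frac12+\frac14=\frac34$. Letting $h\to\infty$ completes the proof. \qed

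\subsection{Proofs of Theorem \ref{thm:score} and Corollary \ref{cor:speed}}

Take a sequence of trials and patient indices $i\to\infty$ with $2cI_i^d\to h^2<\infty$. The schedules and weights may vary along the sequence. Note that $I_i^d\ge\psi(i)\to\infty$. Pass to a subsequence with $p_j\to q_j$ for all $j$. Now let the doses $j\le L$ be those with $q_j\le\lambda_e$, and the doses $j\ge R$ those with $q_j\ge\lambda_d$. Say that a dose \emph{looks low} or \emph{looks high} if it meets the condition on $\hat p$ in step (1) or step (2) of the design, respectively.

\begin{lem}\label{lem:trap}
For every $\epsilon>0$ there is a constant $\bar n$ such that, far enough along the sequence, the following holds with probability at least $1-2\epsilon$. Patient $\bar n$ and all later patients are treated in the core. In the pair case, at every later decision, dose $R$ looks high if $p_R\ge\lambda_d$, and dose $L$ looks low if $p_L\le\lambda_e$.
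\end{lem}

\begin{proof}
\emph{Step 1: directions of movement.} Call a dose \emph{mature} once $M\ge m_0$ of its patients have completed their windows. Let $\mathcal G$ be the event that, for all $j$ and all $m\ge M$, the mean of the first $m$ outcomes at dose $j$ is within $m^{-1/3}/2$ of $p_j$. By Hoeffding's inequality, $\Pr(\mathcal G)\ge1-\epsilon$ for large $M$. Fix $M$ so large that, on $\mathcal G$ and far enough along the sequence:
\begin{itemize}
\item a mature dose $j>L$ never looks low, and a mature dose $j<R$ never looks high;
\item a mature dose always looks low if $p_j\le\lambda_e$, and always looks high if $p_j\ge\lambda_d$;
\item for each fixed $m\ge M$, a dose $j\le L$ with $m$ completed patients looks low, and a dose $j\ge R$ with $m$ completed patients looks high.
\end{itemize}
In the third item, how far along the sequence one must go may depend on $m$. We use it for only finitely many $m$.

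Call dose $j$ \emph{open} if $j\le L$ and $j<J$, or if $j\ge R$ and $j>1$. A dose that is not open belongs to the core, and on $\mathcal G$ it is never left once it is mature.

\emph{Step 2: open doses are left.} We claim that for every $n$ and $\delta>0$ there is a constant $n'>n$ such that, for every open dose $j$ and far enough along the sequence,
\begin{equation}\label{eq:prog}
\Pr(\mathcal G,\ a_{n+1}=\dots=a_{n'}=j)\le\delta .
\end{equation}
Suppose that $j\le L$; the other case is the same with inequalities reversed. Let $\bar z$ bound the absolute values of all scores. For $n_1>n$, use the weights at the entry of patient $n_1$ to define
\[
Y=\sum_{n<k<n_1}z_e\bigl(\one\{U_k\le p_jw_k\},w_k\bigr).
\]
Let $Y_0$ be the same sum with $\lambda_e$ in place of $p_j$. Its terms are independent, bounded and centered, and its variance is at least $\psi(n_1)-n$. By the Berry--Esseen theorem, we can fix $n_1$ so that $\psi(n_1)-n\ge M$ and $\Pr(Y_0<-\bar zn)\ge0.4$, whatever the weights. Since
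\[
\Pr(Y>Y_0)\le n_1\max(p_j-\lambda_e,0)\to0,
\]
we eventually have $\Pr(Y<-\bar zn)\ge1/3$.

Suppose that $\mathcal G$ holds, that patients $n+1,\dots,n_1-1$ all receive dose $j$, and that $Y<-\bar zn$. When patient $n_1$ enters, dose $j$ is mature and looks low, and $Z_j\le\bar zn+Y<0$. Hence $a_{n_1}\ne j$. Repeat the construction from $n_1$, and so on. The successive sums $Y$ use disjoint sets of the $U_k$, so they are independent. After $v$ repetitions, the probability in (\ref{eq:prog}) is at most $(2/3)^v$. This proves the claim.

\emph{Step 3: confinement.} Let $H=(JM+1)(J+2)$. Choose constants $0=\nu_0<\nu_1<\dots<\nu_H=\bar n$ such that $\psi(\nu_k)\ge\nu_{k-1}$ and (\ref{eq:prog}) holds for $(n,n')=(\nu_{k-1},\nu_k)$ with $\delta=\epsilon/(JH)$. Block $k$ consists of patients $\nu_{k-1}+1,\dots,\nu_k$. With probability at least $1-2\epsilon$, the event $\mathcal G$ holds and no block is spent entirely at one open dose. We work on this event.

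At most $JM$ patients are among the first $M$ at their dose. So there are $J+2$ consecutive blocks containing no such patient. Every dose used in these blocks had received $M$ patients before they began. By the choice of the $\nu_k$, each such dose is mature throughout the last $J+1$ of them. In those $J+1$ blocks, every move is therefore an escalation from a dose $j\le L$ or a de-escalation from a dose $j\ge R$.

If a dose that is not open is used in those blocks, the design stays there forever. Otherwise each of the $J+1$ blocks contains a move. These moves cannot all be in the same direction, so two successive moves have opposite directions. This is possible only in the pair case, with both moves between $L$ and $R$. Both doses are then mature, so the design never leaves $\{L,R\}$. In the pair case every dose is open, so this second alternative must occur, and the last assertion of the lemma follows from Step 1.
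\end{proof}

By Lemma \ref{lem:trap} and $(*)$, $\Pr(a_i\in\W)\to0$ unless we are in the pair case with $R$ too high or $L$ too low. The lemma also shows that only $O_P(1)$ patients are treated outside the core.

Suppose that $R$ is too high, that the event of Lemma \ref{lem:trap} holds, and that $a_i=R$ with $i>\bar n$. If $a_{i-1}=L$, the design escalated, so $Z_L<0$. If $a_{i-1}=R$, the dose looked high and the design did not de-escalate, so $Z_L\le0$. Lemma \ref{lem:clt} now gives
\[
\limsup\Pr(a_i\in\W)\le\Phi(-h)+2\epsilon .
\]
If $L$ is too low, then $a_i=L$ implies $Z_L\ge0$ in the same way, and the same bound holds. Letting $\epsilon\downarrow0$ proves the first inequality of Theorem \ref{thm:score}. The second is the first applied to a fictitious patient $N+1$, for whom $m_{N+1}=I_{N+1}^d=N$.

For Corollary \ref{cor:speed}, sum the bounds of Theorems \ref{thm:lower}(a) and \ref{thm:score} over $i$. The lower bounds can be summed because they use the same two curves for every patient. The remainders sum to $o(N)$ because $m_i\ge\psi(i)$. Hence both the minimax value of $V$ and its value for the TITE-score design equal
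\[
\sum_{i=1}^N\Phi\bigl(-\sqrt{2cm_i}\bigr)+o(N).
\]
Dominated convergence gives (\ref{eq:speed}). The statement about selection follows from the same two theorems. \qed

\end{document}
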